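# A short proof of Razborov's theorem on Turán's (3,4)-problem with forbidden configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razborov proved that a 3-graph with no independent 4-set, and with no induced copy of three particular 3-graphs on five vertices, has edge density at least $4/9-o(1)$. We give a short, self-contained proof that uses neither flag algebras nor Ramsey's theorem. It also shows that one of the three 3-graphs need not be forbidden.

## 1. Introduction

For a family $\mathcal H$ of 3-graphs, let $\mathrm{ex}_{\min}(n;\mathcal H)$ be the least number of edges in an $n$-vertex 3-graph with no induced copy of a member of $\mathcal H$. Put
$$\pi_{\min}(\mathcal H)=\lim_{n\to\infty}\mathrm{ex}_{\min}(n;\mathcal H)\Big/\binom n3 .$$
Let $I_4$ be the edgeless 3-graph on four vertices. Let $H_1,H_2,H_3$ be the 3-graphs on $\{1,\dots,5\}$ in which $\{1,2,3,4\}$ is a clique and the link of $5$ (the set of pairs forming an edge with $5$) is
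$$H_1:\ \{12,34\},\qquad H_2:\ \{13,14,23,24\},\qquad H_3:\ \{12,13,14,23,24\}.$$

**Theorem.** $\ \pi_{\min}(I_4,H_1,H_3)=\pi_{\min}(I_4,H_1,H_2,H_3)=4/9$.

### Previous work

Turán [10] conjectured that $\pi_{\min}(I_4)=4/9$. This is open. The best lower bound, $\pi_{\min}(I_4)>0.442211$, is computer-assisted and due to Jeong, Park, Im, Lee and Yang [4]. Razborov [7] proved the conjecture for 3-graphs in which no four vertices span exactly three edges.

Fon-der-Flaass [2] constructed $I_4$-free 3-graphs from oriented graphs with no induced directed 4-cycle, and showed that they have density at least $3/7-o(1)$. Using flag algebras, Razborov [8] improved $3/7$ to $7/16$, and to $4/9$ for orientations of complete multipartite graphs. Phan [6] reproved the bound $7/16$ without flag algebras.

The equality $\pi_{\min}(I_4,H_1,H_2,H_3)=4/9$ is the main theorem of Razborov [9]. His proof, the only one I know of, rests on three external results:

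- the bound $4/9$ from [8];
- the product Ramsey theorem [3, Theorem 5.1.5];
- the density theorem for complete partite hypergraphs [3, Theorem 5.1.4].

### What is new

We keep Razborov's idea of doubling the vertices of a typical subgraph and reading off a Fon-der-Flaass orientation. Lemma 2 is a condensed form of his local analysis. We use none of the three external results.

1. **The bound from [8] is replaced by a comparison of two lists of integers** (Lemma 3). This is the main simplification. It gives the exact Turán bound on $3m$ vertices, where [8] gives an asymptotic one.
2. **The two Ramsey-type theorems are replaced by one short induction** (Lemma 1). It combines the pigeonhole principle with the standard convexity argument for cloning a vertex [1, 5].
3. **The hypothesis on $H_2$ is removed.**

The proof below relies on no cited result.

## 2. The upper bound

Turán's 3-graph $T_n$ has three nearly equal parts $V_i$, $i\in\mathbb Z_3$. Its edges are the triples inside a part and the triples with one vertex in $V_i$ and two in $V_{i+1}$. Thus
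$$e(T_{3m})=3\binom m3+3m\binom m2=m(m-1)(2m-1),$$
and the density of $T_n$ tends to $4/9$.

A 4-set with at least three vertices in one part spans one or four edges. A 4-set split $2+2$ spans two edges, and one split $2+1+1$ spans one. So $T_n$ has no induced $I_4$. It has no induced $H_2$ or $H_3$ either, since $\{1,3,4,5\}$ spans exactly three edges in both.

Every 4-clique of $T_n$ has three vertices in one part, and the link of any other vertex contains all or none of the pairs among these three. In $H_1$, any three of $1,2,3,4$ span exactly one pair of the link of $5$. So $T_n$ has no induced $H_1$. Hence
$$\mathrm{ex}_{\min}(n;I_4,H_1,H_3)\le \mathrm{ex}_{\min}(n;I_4,H_1,H_2,H_3)\le\Big(\frac49+o(1)\Big)\binom n3 .$$

## 3. The lower bound

Fix a sequence $(G_n)$, where $G_n$ is a 3-graph on $n$ vertices with no induced $I_4$, $H_1$ or $H_3$. We must show that $G_n$ has density at least $4/9-o(1)$.

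An *embedding* is an injection that preserves edges and non-edges. Call a 3-graph $F$ on $f$ vertices *frequent* if, for some $\delta>0$ and infinitely many $n$, it has at least $\delta n^f$ embeddings into $G_n$. We shall show that every frequent 3-graph on $3m$ vertices has at least $e(T_{3m})$ edges.

### Step 1: doubling

Two vertices $v,v'$ of a 3-graph are *twins* if, for every pair $xy$ of other vertices, $vxy$ is an edge exactly when $v'xy$ is. For $S\subseteq V(F)$, an *$S$-doubling* of $F$ is a 3-graph with one new vertex $v'$ for each $v\in S$, in which $V(F)$ induces $F$ and $v,v'$ are twins for every $v\in S$.

**Lemma 1.** *If $F$ is frequent and $S\subseteq V(F)$, then some $G_n$ contains an induced $S$-doubling of $F$.*

*Proof.* We use induction on $|S|$, for all $F$ at once. The case $S=\emptyset$ is trivial. Otherwise pick $v\in S$, and put $R=S\setminus\{v\}$, $t=2^{|R|}+1$ and $f=|V(F)|$.

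We first clone $v$. For a map $\phi:V(F)\setminus\{v\}\to V(G_n)$, let $a_\phi$ be the number of its extensions to an embedding of $F$. For infinitely many $n$, the mean of $a_\phi$ over all $n^{f-1}$ maps is at least $\delta n$. By convexity,
$$\sum_\phi a_\phi^{\,t}\ \ge\ \delta^t n^{f-1+t}.$$
The sum counts the choices of $\phi$ together with a sequence of $t$ admissible images of $v$. Only $O(n^{f-2+t})$ of these choices repeat an image, and there are finitely many 3-graphs on $f-1+t$ labelled vertices. So there is a frequent 3-graph $F^*$ consisting of $F-v$ and vertices $v_1,\dots,v_t$, each of which has the same link on $F-v$ as $v$ has in $F$.

By induction, some $G_n$ contains an induced $R$-doubling of $F^*$. Since $t>2^{|R|}$, two of the $v_i$ have the same set
$$\{u\in R:\ uu'v_i\text{ is an edge}\}.$$
Call these two vertices $v$ and $v'$, and delete the other $v_i$.

For $u\in R$, the vertices $u,u'$ remain twins. The links of $v$ and $v'$ agree on the pairs $uu'$ by our choice. In any other pair avoiding $v$ and $v'$, erasing the primes does not affect membership in either link. It produces a pair in $F-v$, where the two links agree. So $v,v'$ are twins too. ∎

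### Step 2: an orientation

**Lemma 2.** *Let $F$ be frequent. Then $V(F)$ can be partitioned into classes, and every pair of vertices from different classes can be oriented, so that:*

- **(a)** *every triple inside a class is an edge;*
- **(b)** *if $u\to v$ and $u\to w$ with $v\ne w$, then $uvw$ is an edge;*
- **(c)** *the union of any two classes contains no directed cycle.*

*Proof.* By Lemma 1, $F$ has a $V(F)$-doubling with no induced $I_4$, $H_1$ or $H_3$. For distinct $u,v\in V(F)$, write $u\to v$ if $uu'v$ (equivalently, $uu'v'$) is **not** an edge.

Since $\{u,u',v,v'\}$ spans an edge, $u\to v$ and $v\to u$ cannot both hold. Since $\{u,u',v,w\}$ spans an edge and $u,u'$ are twins, (b) holds.

Write $u\sim v$ if $u=v$ or there is no arc between $u$ and $v$. We use $H_1$ and $H_3$ only through the following rule, for distinct $u,v,w\in V(F)$:
$$\text{if } u\sim v \text{ and } u\not\to w,\quad\text{then}\quad uvw\text{ is an edge}\iff v\not\to w. \tag{$*$}$$
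Indeed, $\{u,u',v,v'\}$ is a clique, and the link of $w$ contains $uu'$. This link contains $vv'$ exactly when $v\not\to w$. It contains all of $uv,uv',u'v,u'v'$ if $uvw$ is an edge, and none of them otherwise. So these five vertices induce $H_3$ if only the left side of the equivalence holds, and $H_1$ if only the right side holds.

Suppose that $u\sim v\sim w$, with $u,v,w$ distinct. By symmetry we may assume $u\not\to w$. Then $(*)$ shows that $uvw$ is an edge, and $(*)$ applied to $(v,w,u)$ shows that $w\not\to u$. So $u\sim w$. Thus $\sim$ is an equivalence relation, and its classes satisfy (a).

Suppose that (c) fails, and take a shortest directed cycle $v_1\to v_2\to v_3\to v_4\to\cdots$ in the union of two classes. It alternates between the classes, so $v_1$ and $v_4$ are joined by an arc. By minimality this arc is $v_4\to v_1$. Every triple of this 4-cycle is a path $v\to w\to u$ with $u\sim v$, and so is a non-edge by $(*)$. This gives an induced $I_4$, a contradiction. ∎

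### Step 3: counting

**Lemma 3.** *If a 3-graph $F$ on $3m$ vertices has a partition and an orientation satisfying (a)–(c), then $e(F)\ge e(T_{3m})$.*

*Proof.* Number the vertices of each class $0,1,2,\dots$, and call the number of $v$ its *rank* $r(v)$. Let $d(v)$ be the out-degree of $v$. Let $X$ be the list of all $6m$ numbers $r(v)$ and $d(v)$. Then
$$\sum_{x\in X}x=\binom{3m}2,\qquad \sum_{x\in X}\binom x2\le e(F).$$
For the equality, the ranks count the pairs inside classes, and the out-degrees count all other pairs. For the inequality, $\sum_v\binom{r(v)}2$ counts the edges given by (a), and $\sum_v\binom{d(v)}2$ counts those given by (b). No edge is counted twice.

The corresponding list $X_0$ for $T_{3m}$ consists of three copies of each of $0,1,\dots,m-1$, and $3m$ copies of $m$. It has the same length and the same sum as $X$, and $\sum_{x\in X_0}\binom x2=e(T_{3m})$.

Put $\mu=m-\frac12$. Since $2\binom x2-(x-\mu)^2$ is an affine function of $x$, it suffices to prove
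$$\sum_{x\in X}(x-\mu)^2\ \ge\ \sum_{x\in X_0}(x-\mu)^2. \tag{1}$$

**Claim.** *For $1\le k\le m$, at least $3k$ entries of $X$ lie outside the interval $[k,\,2m-k)$.*

Call a class *big* if it has at least $k$ vertices.

- *At least three classes are big.* Each contains the ranks $0,\dots,k-1$, which gives $3k$ entries below $k$.

- *At most one class is big.* Each of the $2m-2k$ integers in the interval is then the rank of at most one vertex. So at least $3m-(2m-2k)=m+2k\ge3k$ ranks lie outside it.

- *Exactly two classes $A,B$ are big.* Let $c$ be the number of vertices outside $A\cup B$. There are $2k+c$ ranks below $k$, so we may assume $c<k$. By (c), we can order $A\cup B$ so that every arc inside it points to an earlier vertex. The $i$-th vertex has out-degree at most $i-1+c$. So the first $k-c$ vertices have out-degree below $k$. In total, at least $(2k+c)+(k-c)=3k$ entries are below $k$.

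This proves the claim.

Now sort both lists by decreasing distance from $\mu$. For $1\le k\le m$, the entries of $X_0$ in positions $3k-2,3k-1,3k$ are at distance $m-k+\frac12$. By the claim, the entries of $X$ in these positions are at least as far from $\mu$. The last $3m$ entries of $X_0$ are at distance $\frac12$, the least possible for an integer. So (1) holds term by term. ∎

### Proof of the theorem

Fix $m$. There are finitely many 3-graphs on $3m$ vertices, and each one that is not frequent has $o(n^{3m})$ embeddings into $G_n$. So a uniformly random set of $3m$ vertices of $G_n$ induces a frequent 3-graph with probability $1-o(1)$. By Lemmas 2 and 3, it then spans at least $e(T_{3m})$ edges.

The expected edge density of this random set equals the density of $G_n$. Therefore
$$\liminf_{n\to\infty}\frac{e(G_n)}{\binom n3}\ \ge\ \frac{m(m-1)(2m-1)}{\binom{3m}3}.$$
The right side tends to $4/9$ as $m\to\infty$. Together with Section 2, this proves the theorem. ∎

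**Remark.** Take an orientation of a complete multipartite graph on $3m$ vertices with no induced directed 4-cycle. The edges of its Fon-der-Flaass 3-graph are exactly the triples in (a) and (b), and the shortest-cycle argument in Lemma 2 gives (c). By Lemma 3, this 3-graph has at least $m(m-1)(2m-1)$ edges, which is sharp for $T_{3m}$. This is an exact form of the complete multipartite case of the main theorem of [8].
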